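\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\Sol}{\mathscr S}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{\Large Boundary Traces and the Classification of Mean Flows for the Athreya-Aldous-Shields and Le Jan-Sznitman Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\alpha$-Riccati equation $u'(t)=-u(t)+u^2(\alpha t)$ was proposed as a model for the effect of stochastic explosion on uniqueness for the Navier-Stokes equations. For $\alpha>1$ it is known to have a one-parameter family of solutions for each initial value in $[0,1]$. We find all solutions with values in $[0,1]$, together with all their solution processes. Apart from one exceptional solution, they are in order-reversing bijection with equivalence classes of self-similar measures on $(0,\infty)$, which may be infinite and which vanish on sets of zero capacity. Each solution is an explicit expectation over the cascade. The critical value $\alpha=2$ is the value at which points become polar. We also classify the $[0,1]$-valued solutions of the Montgomery-Smith equation, whose cascade is that of the three-dimensional Navier-Stokes equations. In that case uniqueness fails for exactly one initial datum, and only through a time delay.
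\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\alpha>1$. The \emph{$\alpha$-Riccati equation}
\begin{equation}\label{ric}
u'(t)=-u(t)+u^2(\alpha t),\qquad u(0)=u_0,
\end{equation}
looks ahead in time, and its initial value does not determine its solution. It arises in \cite{DTW} as a mean field model for the stochastic cascade that Le Jan and Sznitman \cite{LJS} attached to the Navier-Stokes equations. The purpose of the model is to show how explosion of a cascade produces non-uniqueness.

Athreya \cite{At} found three solutions for $u_0=0$. Two solutions were found in \cite{DTW} for a range of $u_0$, and a further one in \cite{Err} for $u_0=1$ and $\alpha<2$. Dascaliuc, Pham, Thomann and Waymire \cite{DPTW} then constructed a family $\{u_\lambda\}_{\lambda>0}$ with
\[
1-u_\lambda(t)\sim\lambda t^{-\gamma}\quad\text{as }t\to\infty,\qquad \gamma=\log_\alpha2 .
\]
All of these are existence results. In this paper we determine the whole set of solutions that the cascade generates.

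The cascade in question is that of Athreya \cite{At} and Aldous and Shields \cite{AS}, the \emph{AAS cascade}. Let $\T$ be the binary tree with root $\theta$, and let $\partial\T$ be its set of rays, with the uniform probability measure $ds$. Let $\omega=(T_v)_{v\in\T}$ be independent exponential variables of mean one, and write $\omega^v$ for the family indexed by the subtree rooted at $v$. Particle $v$ is born at time $B_v=\sum_{j<|v|}\alpha^{-j}T_{v|j}$ and splits in two after a time $\alpha^{-|v|}T_v$. Put
\[
\Theta_s=\sum_{j\ge0}\alpha^{-j}T_{s|j}\quad(s\in\partial\T),\qquad S=\inf_s\Theta_s,\qquad L=\sup_s\Theta_s .
\]
The particles alive at time $t$ are the \emph{$t$-leaves}, and $N(t)$ is their number. A \emph{solution process} is a jointly measurable $X(t,\omega)\ge0$ such that, for each $t$, almost surely
\begin{equation}\label{rec}
X(t,\omega)=\begin{cases}u_0&\text{if }T_\theta>t,\\ X(\alpha(t-T_\theta),\omega^1)\,X(\alpha(t-T_\theta),\omega^2)&\text{if }T_\theta\le t.\end{cases}
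\end{equation}
Its mean, if finite, solves \eqref{ric}. One example is $\overline X(t)=u_0^{N(t)}$, with $0^0=1^\infty=1$.

We assume throughout that $u_0\ge0$ and that $\overline u(t)=\E\overline X(t)$ is finite for all $t$. This holds for $u_0\le1$, and for all the data treated in \cite{DPTW}. Let $\Sol(u_0)$ be the set of solutions of \eqref{ric} with $0\le u\le\overline u$. For $u_0\le1$, this turns out to be the set of \emph{all} solutions with values in $[0,1]$.

The solutions will be labelled by measures. Put $\sigma=\min\{\gamma/2,3/4\}$, and let $\H$ be the set of finite positive measures on $[0,\infty)$ that belong to $H^{-\sigma}(\R)$. We use the following terms.
\begin{itemize}
\item A measure $\mu$ is \emph{admissible} if it is a countable sum of elements of $\H$. It need not be $\sigma$-finite.
\item A measure $\mu$ is \emph{invariant} if $\mu(\alpha A)=\frac\alpha2\mu(A)$ for all Borel sets $A$.
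\item We write $\mu\preceq\mu'$ if $\int F\,d\mu\le\int F\,d\mu'$ for every nonnegative $F\in H^\sigma(\R)$, taken in its quasi-continuous version. The measures are \emph{equivalent} if $\mu\preceq\mu'\preceq\mu$.
\end{itemize}
Section \ref{s2} attaches to each admissible $\mu$ a process $W^\mu(t)\in[0,\infty]$. If $\mu$ has a density $\phi$ that is continuous on $(0,\infty)$ and zero elsewhere, then
\begin{equation}\label{dens}
W^\mu(t)=\int_{\partial\T}\phi(t-\Theta_s)\,ds .
\end{equation}

\begin{thm}\label{A}
Let $\alpha>1$.
\begin{enumerate}[(i)]
\item For every invariant admissible measure $\mu$ on $(0,\infty)$,
\[
X_\mu(t)=u_0^{N(t)}e^{-W^\mu(t)}
\]
is a solution process, and $u_\mu=\E X_\mu$ belongs to $\Sol(u_0)$.
\item Every $u\in\Sol(u_0)$ is the mean of a solution process with $0\le X\le\overline X$, which is unique up to modification. This process equals $X_\mu$ for some such $\mu$, with exactly one exception: the process $\1_{[N(t)<\infty]}$, when $u_0=1$ and $\alpha<2$.
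\end{enumerate}
\end{thm}

Our second goal is to decide when two measures give the same solution.

\begin{thm}\label{B}
Let $\mu,\mu'$ be invariant admissible measures on $(0,\infty)$.
\begin{enumerate}[(i)]
\item $u_\mu\ge u_{\mu'}$ if and only if $\mu\preceq\mu'$. In particular, $u_\mu=u_{\mu'}$ if and only if $\mu$ and $\mu'$ are equivalent.
\item If $\alpha<2$, the solutions $u_\mu$ are in bijection with the pairs $(E,\mu_0)$, where $E=\alpha E$ is a relatively closed subset of $(0,\infty)$ and $\mu_0$ is an invariant Radon measure on $(0,\infty)\setminus E$. The bijection is
\begin{equation}\label{pair}
u(t)=\E\Big[u_0^{N(t)}e^{-W^{\mu_0}(t)}\,;\ t-\Theta_s\notin\overline E\text{ for all }s\in\partial\T\Big].
\end{equation}
\end{enumerate}
\end{thm}

These theorems explain the transition at $\alpha=2$ observed in \cite{Err,DPTW}. For $\alpha<2$ we have $\sigma>1/2$, so every finite measure on $[0,\infty)$ lies in $\H$. The exceptional solution then corresponds to an infinite atom at the origin. For $\alpha\ge2$, admissible measures vanish on sets of zero $H^{\gamma/2}$-capacity, and in particular on points.

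The behavior at infinity can be read from the measure.

\begin{thm}\label{C}
Let $u_0\in[0,1]$.
\begin{enumerate}[(i)]
\item Let $\phi\ge0$ be continuous on $(0,\infty)$ and not identically zero, with $\phi(\alpha t)=\phi(t)/2$. Exactly one solution in $\Sol(u_0)$ satisfies $1-u(t)=\phi(t)+o(t^{-\gamma})$ as $t\to\infty$. It is $u_\mu$ with $\mu=\phi\,dx$.
\item Let $\alpha<2$, and let $u$ be given by \eqref{pair}. As $t\to\infty$, $u(t)\to1$ if $E=\emptyset$, and $u(t)\to0$ if $E=(0,\infty)$. In all other cases $u(t)$ has no limit.
\end{enumerate}
\end{thm}

Thus the family of \cite{DPTW} is the single ray $\mu=\lambda x^{-\gamma}dx$ in an infinite-dimensional set. Its members do not depend on the auxiliary parameters $M,\delta$ of the construction, a point left open there.

Finally, we ask how much of this non-uniqueness survives in the cascade that \eqref{ric} was meant to model. For $\xi\in\R^3\setminus\{0\}$, let $H(\eta|\xi)=\pi^{-3}|\xi|\,|\eta|^{-2}|\xi-\eta|^{-2}$, which is a probability density in $\eta$. In the normalization of Le Jan and Sznitman, the Montgomery-Smith equation \cite{MS} reads
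\begin{equation}\label{ms}
\chi(\xi,t)=e^{-t|\xi|^2}\chi_0(\xi)+\int_0^t|\xi|^2e^{-r|\xi|^2}\!\int_{\R^3}\chi(\eta,t-r)\chi(\xi-\eta,t-r)H(\eta|\xi)\,d\eta\,dr .
\end{equation}
The Navier-Stokes equations have the same form, with a vector product in place of the scalar one, and they have the same cascade. The explosion time $S_\xi$ of this cascade is a.s.\ finite \cite{II}, and explosion was used in \cite{DPT} to prove non-uniqueness for \eqref{ms}.

\begin{thm}\label{D}
Let $0\le\chi_0\le1$, and consider Borel solutions of \eqref{ms} with values in $[0,1]$.
\begin{enumerate}[(i)]
\item If $\chi_0<1$ on a set of positive measure, there is exactly one solution.
\item If $\chi_0\equiv1$, the solutions are exactly $\chi\equiv1$ and $\chi(\xi,t)=\P(S_\xi>t-\tau)$ for $\tau\ge0$.
\end{enumerate}
\end{thm}

Theorems \ref{A} and \ref{B} are modelled on the classification of positive solutions of $\Delta u=u^2$. That classification is due to Le Gall \cite{LG} when points are not polar. In general it is due to Mselati \cite{Ms}, building on the fine trace of Dynkin and Kuznetsov \cite{DK}; see also \cite{MV}. We borrow from this theory the plan of comparing a solution, up to a constant factor, with the supremum of the ``moderate'' solutions below it. The use of squared test functions goes back to Baras and Pierre \cite{BP}. Our equivalence of measures is the analogue of that of Dal Maso and Mosco \cite{DM}. Multiplicative martingales are the standard tool for the smoothing transform \cite{ABM}, and log-periodic asymptotics for the linearization of \eqref{ric} are due to Kato and McLeod \cite{KM}.

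The elliptic theory does not apply directly. Our transition kernels are one-sided and vanish to infinite order at the edge of their support, so there is no two-sided Harnack inequality. Proposition \ref{unshift} takes its place.

Our results concern scalar equations. They do not cover solutions of \eqref{ric} that exceed $\overline u$, and they do not decide uniqueness of large solutions of the Navier-Stokes equations in the Le Jan-Sznitman class.

Section \ref{s2} introduces additive processes and constructs $W^\mu$. Section \ref{s3} proves a capacity estimate. Section \ref{s4} shows that every additive process is generated by a measure, and identifies the measure. Theorems \ref{A}--\ref{C} are proved in Section \ref{s5}, and Theorem \ref{D} in Section \ref{s6}.

\section{Additive processes, profiles, and measures}\label{s2}

Unless stated otherwise, the constants $c,C$ in Sections \ref{s2}--\ref{s5} depend only on $\alpha$. We use the following facts from \cite[Sec.\ 2.2]{DPTW}: the variable $L$ has no atoms, the map $s\mapsto\Theta_s$ is a.s.\ continuous, and
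\begin{equation}\label{tail}
\P(L\ge t)\le Ce^{-t},\qquad \max_{|v|=n}\,\sup_{s\ni v}\,(\Theta_s-B_v)\to0\quad\text{a.s.}
\end{equation}

\subsection{Additive processes and their profiles}

We set self-similarity aside until Section \ref{s5}. A \emph{state} is a pair $(k,x)$ with $k\in\{0,1,\dots\}$ and $x\in\R$. In the cascade started from $(k,x)$, the vertex $v$ has state $(k+|v|,x_v)$, where $x_v=x-\alpha^{-k}B_v$. Siblings have the same state. The \emph{range} of this cascade is the compact set $\{x-\alpha^{-k}\Theta_s:s\in\partial\T\}$. Let $\F_n=\sigma(T_v:|v|<n)$.

An \emph{additive process} is a sequence of jointly measurable functions $W_k(x,\omega)\in[0,\infty]$, vanishing for $x\le0$, such that for each state, almost surely,
\[
W_k(x,\omega)=W_{k+1}(x-\alpha^{-k}T_\theta,\omega^1)+W_{k+1}(x-\alpha^{-k}T_\theta,\omega^2).
\]
Equalities and inequalities between such processes are meant almost surely, for each state. Once the starting state is fixed, we write $W(v)=W_{k+|v|}(x_v,\omega^v)$. Since $x_v$ is independent of $\omega^v$, relations that hold for each state hold a.s.\ at all vertices. In particular, $W(v)=W(v1)+W(v2)$. The monotone limits
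\[
W\vee W'=\lim_n\sum_{|v|=n}\max\{W(v),W'(v)\},\qquad W\wedge W'=\lim_n\sum_{|v|=n}\min\{W(v),W'(v)\}
\]
are again additive processes.

Let $\psi(q)=2q-q^2$ and $e_k(x)=\alpha^ke^{-\alpha^kx}\1_{x>0}$. A \emph{profile} is a sequence of Borel functions $q_k:\R\to[0,1]$, vanishing on $(-\infty,0]$, with $q_k=e_k*\psi(q_{k+1})$. It satisfies
\begin{equation}\label{ode}
q_k+\alpha^{-k}q_k'=\psi(q_{k+1}),\qquad |q_k'|\le\alpha^k .
\end{equation}

\begin{lem}\label{bij}
The formula $q_k=1-\E e^{-W_k}$ defines a bijection from additive processes to profiles. It preserves order in both directions, and its inverse is
\begin{equation}\label{inv}
W_k(x)=\lim_n\sum_{|v|=n}-\log\big(1-q_{k+n}(x_v)\big).
\end{equation}
Moreover, $\max_{|v|=n}q_{k+n}(x_v)\to0$ a.s.\ on $[W_k(x)<\infty]$.
\end{lem}

\begin{proof}
For a profile $q$, the product $\prod_{|v|=n}(1-q_{k+n}(x_v))$ is a bounded martingale. Its limit defines an additive process with profile $q$. Conversely, if $W$ is additive, then $1-\E e^{-W_k}$ is a profile and the product equals $\E[e^{-W_k(x)}|\F_n]$. This proves \eqref{inv} and the claims about the bijection.

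Now put $a(v)=-\log(1-q_{k+|v|}(x_v))$ and reveal the $T_v$ one at a time, in breadth-first order. Revealing $T_v$ multiplies the conditional expectation of $e^{-W_k(x)}$ by $e^{a(v)-2a(v1)}$. On $[W_k(x)<\infty]$ this martingale has a positive limit, so all $a(v)$ are finite and $a(v)-2a(v1)\to0$ as $|v|\to\infty$. Hence $\max_{|v|=n+1}a(v)\le\frac12\max_{|v|=n}a(v)+o(1)$, and the maximum tends to zero.
\end{proof}

\subsection{The process generated by a measure}

Let $g_{k,n}=e_k*\dots*e_{n-1}$, with $g_{n,n}=\delta_0$, and let $g_k$ be the density of $\sum_{j\ge k}\alpha^{-j}T_j$ for independent mean-one exponential $T_j$. The function $g_k$ is continuous on $\R$ and positive on $(0,\infty)$, and $g_{k,n}\to g_k$ uniformly as $n\to\infty$. Isolating the factor $e_k$ gives, for $k<n$,
\begin{equation}\label{ker}
g_{k,n}\le\alpha^k,\qquad|\hat g_{k,n}(\xi)|^2\le\frac1{1+\alpha^{-2k}\xi^2},\qquad g_k(x)=\alpha^kg_0(\alpha^kx)\le C\alpha^ke^{-\alpha^kx}.
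\end{equation}
The first two bounds also hold for $g_k$. Define
\[
\En_n(f)=\sum_{j=1}^n2^{-j}\|g_{j,n}*f\|_2^2,\qquad \En(\nu)=\sum_{j\ge1}2^{-j}\|g_j*\nu\|_2^2 .
\]
Since $2^{-j}\le\alpha^{-2\sigma j}$ and $0<\sigma<1$,
\begin{equation}\label{sym}
\sum_{j\ge1}\frac{2^{-j}}{1+\alpha^{-2j}\xi^2}\le C(1+\xi^2)^{-\sigma}.
\end{equation}
Thus $\En(\nu)\le C\|\nu\|_{H^{-\sigma}}^2$ for finite signed measures. Conversely, a finite measure with $\En(\nu)<\infty$ lies in $H^{-\sigma}$. For $\alpha<2$ this is automatic. For $\alpha\ge2$ we have $\sum_j2^{-j}|\hat g_j(\xi)|^2\ge c(1+\xi^2)^{-\sigma}$, as one sees by keeping only the first $j\ge1$ with $\alpha^j\ge|\xi|$.

Let $f$ be bounded and integrable, let $n>k$, and consider
\[
Z=\sum_{|v|=n-k}2^{-n}f(x_v)
\]
in the cascade started from $(k,x)$. Its mean is $h_k(x)$, where $h_j=2^{-j}g_{j,n}*f$. Its second moment $m_k(x)$ obeys $m_j=2e_j*(m_{j+1}+h_{j+1}^2)$, with $m_n=h_n^2$. Iterating this relation gives
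\begin{equation}\label{mom}
\E Z^2\le2\sum_{j=k+1}^n2^{j-k}\,g_{k,j}*h_j^2\,(x)\le2(\alpha/2)^k\En_n(f).
\end{equation}
For $\nu\in\H$, take $f=g_n*\nu$. Then $h_j=2^{-j}g_j*\nu$, and $Z$ is a martingale in $n$ that is bounded in $L^2$. Its limit
\[
W^\nu_k(x)=\lim_n\sum_{|v|=n-k}2^{-n}(g_n*\nu)(x_v)
\]
is an additive process, and it depends linearly on $\nu$. We denote its profile by $q^\nu$.

We also need some standard potential theory \cite[Secs.\ 2.1--2.2]{FOT}. Each $F\in H^\sigma$ has a quasi-continuous version. For $\nu\in\H$, the duality pairing of $F$ and $\nu$ is the integral of this version. Lipschitz maps fixing $0$ act on $H^\sigma$ and commute with the choice of version. Finally, the kernel of $(1-\Delta)^{-\sigma}$ is positive, so $0\le\nu'\le\nu\in\H$ implies $\nu'\in\H$.

\begin{lem}\label{prop}
Let $\nu,\nu'\in\H$.
\begin{enumerate}[(i)]
\item $\E W^\nu_k=2^{-k}g_k*\nu$, and $\E(W_k^\nu-W_k^{\nu'})^2\le2(\alpha/2)^k\En(\nu-\nu')$.
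\item $\|2^kq_k^\nu-g_k*\nu\|_1\to0$ and $2^k\|q_k^\nu\|_2^2\to0$ as $k\to\infty$.
\item $W^\nu_k(x)=0$ a.s.\ on the event that the range misses the support of $\nu$.
\item If $W$ is additive and $W\le W^\nu$, then $W=W^{\nu''}$ for some measure $\nu''\le\nu$. Also, $W^{\nu'}\le W^\nu$ if and only if $\nu'\le\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{mom}. For (ii), use $0\le W-(1-e^{-W})\le W^2/2$ and integrate the first bound of \eqref{mom} in $x$. The $L^1$ norm is at most $\sum_{j>k}2^{-j}\|g_j*\nu\|_2^2$, and $2^k\|q_k^\nu\|_2^2\le2^{-k}\|g_k*\nu\|_2^2$.

On the event in (iii), \eqref{tail} shows that all $x_v$ of large generation lie at distance at least some $d>0$ from the support. By \eqref{ker}, the martingale is then at most $C\alpha^ne^{-\alpha^nd}\nu(\R)$, which tends to zero.

For (iv), put $f_n=2^n\E W_n$. Then $f_n\le g_n*\nu$ and $f_k=g_{k,n}*f_n$. A subsequence of $f_n\,dx$ converges vaguely to a measure $\nu''\le\nu$, and so $f_k=g_k*\nu''$. It follows that $\E[W_k(x)|\F_{n-k}]$ is the martingale defining $W_k^{\nu''}(x)$. Hence $W=W^{\nu''}$. The last claim follows from linearity and from $2^n\E W_n^\nu=g_n*\nu\to\nu$.
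\end{proof}

For an admissible measure $\mu=\sum_i\nu_i$, define $W^\mu=\sum_iW^{\nu_i}$, with profile $q^\mu$, and write $W^\mu(t)=W_0^\mu(t)$. The next lemma shows, in particular, that $W^\mu$ does not depend on the decomposition.

\begin{lem}\label{hb}
If $\mu=\sum\nu_i$ and $\mu'=\sum\nu_i'$ satisfy $\mu\preceq\mu'$, then $\sum W^{\nu_i}\le\sum W^{\nu'_i}$.
\end{lem}

\begin{proof}
Let $\nu$ be a partial sum of $\mu$. Let $\mathcal C\subset\H$ be the convex set of measures dominated by some partial sum of $\mu'$. For each $F\in H^\sigma$,
\[
\int F\,d\nu\le\int F_+\,d\mu\le\int F_+\,d\mu'=\sup_{\nu'\in\mathcal C}\int F\,d\nu'.
\]
By the Hahn-Banach theorem, $\nu$ is a limit in $H^{-\sigma}$ of measures $\nu'\in\mathcal C$. Each of them has $W^{\nu'}\le\sum W^{\nu'_i}$. By Lemma \ref{prop}(i), the same inequality holds for $W^\nu$.
\end{proof}

If $\phi$ is continuous with compact support, then $g_n*\phi\to\phi$ uniformly, which gives \eqref{dens}. The general case of \eqref{dens} follows by summation.

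We record the effect of dilations. Put
\[
(DW)_k(x)=W_{k+1}(x/\alpha),\qquad (Dq)_k(x)=q_{k+1}(x/\alpha),\qquad D\nu(A)=\tfrac\alpha2\nu(A/\alpha).
\]
Then $D$ is a bijection of $\H$, and $DW^\nu=W^{D\nu}$. Level $0$ of an additive process is determined by level $1$, so $W\le W'$ if and only if $DW\le DW'$. A measure is invariant exactly when $D\mu=\mu$.

\section{A capacity estimate}\label{s3}

The first lemma is an almost monotonicity formula, which we will use twice.

\begin{lem}\label{mono}
Let $q_1,\dots,q_n:\R\to[0,1]$ vanish on $(-\infty,0)$ and satisfy $q_k=e_k*\psi(q_{k+1})$ for $k<n$. Let $F_0,\dots,F_{n-1}$ be bounded and Lipschitz. Assume either that the $F_k$ have compact support, or that $q_k(y)=O(e^{-\alpha y})$ as $y\to\infty$. For $a\in\{0,1\}$, put $c_0=1$, $c_k=c_{k-1}/(1-a\alpha^{-k})$, and
\[
I_k=2^{k-1}c_{k-1}\int\psi(q_k)F_{k-1}^2\,e^{ay}dy,\qquad d_k=|F_k-F_{k-1}|+\alpha^{-k}|F_k'|.
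\]
Then $I_{k+1}\ge I_k-C2^k\int d_k^2\,e^{ay}dy$ for $1\le k<n$.
\end{lem}

\begin{proof}
Note that $1\le c_k\le C$. Insert \eqref{ode} in $I_{k+1}$ and integrate by parts. This gives
\[
I_{k+1}-I_k=2^k\int\Big[\tfrac12c_{k-1}q_k^2F_{k-1}^2+c_{k-1}q_k(F_k^2-F_{k-1}^2)-2c_k\alpha^{-k}q_kF_kF_k'\Big]e^{ay}dy .
\]
Since $q_k\le1$, the bracket is at least $\frac12q_k^2F_{k-1}^2-Cq_k|F_{k-1}|d_k-Cd_k^2$. By Young's inequality, it is at least $-Cd_k^2$.
\end{proof}

Fix a smooth even probability density $\rho$ supported in $[-1,1]$, and let $\rho_k=\alpha^k\rho(\alpha^k\cdot)$. If $\alpha\ge2$, so that $\sigma=\gamma/2\le1/2$, then
\begin{equation}\label{LP}
\sum_{k\ge1}2^k\Big(\|\varphi*\rho_k-\varphi*\rho_{k-1}\|_2^2+\alpha^{-2k}\|(\varphi*\rho_k)'\|_2^2\Big)\le C\|\varphi\|_{H^\sigma}^2 .
\end{equation}
Indeed, the Fourier multiplier on the left is at most $C\sum_k\alpha^{\gamma k}\min\{\alpha^{-2k}\xi^2,\alpha^{2k}\xi^{-2}\}\le C|\xi|^\gamma$.

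The next lemma bounds a nonlinear solution by the mass of a linear datum whose energy is under control. The constants do not depend on $n$.

\begin{lem}\label{cap}
Let $n\ge2$, and let $\beta:\R\to[0,1]$ be Borel and vanish outside $[0,1]$. Put $q_n=\beta$ and $q_k=e_k*\psi(q_{k+1})$ for $k<n$. There is a function $f$ with $0\le f\le2^n\beta$ such that
\[
\int f\le C,\qquad \En_n(f)\le C\int f,\qquad \int\psi(q_1)\,e^ydy\le C\int f .
\]
\end{lem}

\begin{proof}
We have $q_k(y)=1-\E\prod_{|v|=n-k}(1-\beta(y_v))$. Therefore
\begin{equation}\label{reach}
q_k(y)\le\P\big(L\ge\alpha^k(y-1)\big),
\end{equation}
and Lemma \ref{mono} applies with $a=1$. We take $F_0\equiv1$, so that $I_1=\int\psi(q_1)e^ydy$.

\medskip\noindent$\bullet$ \emph{The case $\alpha<2$.} Let $m=2^n\int\beta$ and $f=2^n\beta/\max\{1,m\}$, so that $\int f=\min\{1,m\}$. By \eqref{ker} and $f\le2^n$,
\[
\En_n(f)\le2^{-n}\|f\|_2^2+\sum_{j<n}(\alpha/2)^j\Big(\int f\Big)^2\le C\int f .
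\]
Taking all $F_k\equiv1$ gives $I_1\le I_n\le Cm$. By \eqref{reach} and \eqref{tail}, we also have $I_1\le C$.

\medskip\noindent$\bullet$ \emph{The case $\alpha\ge2$.} Let $\varphi$ minimize the strictly convex coercive functional
\[
J(\varphi)=\|(1-\Delta)^{\sigma/2}\varphi\|_2^2+2^n\int\beta\,(1-\varphi*\rho_{n-1})_+^2
\]
on $H^\sigma$, and put $f=2^n\beta(1-\varphi*\rho_{n-1})_+$. The Euler-Lagrange equation is $(1-\Delta)^\sigma\varphi=f*\rho_{n-1}$. Hence $\varphi\ge0$, and so $0\le f\le2^n\beta$. Pairing the equation with $\varphi$ gives
\[
J(\varphi)=\int f\,(\varphi*\rho_{n-1})+\int f\,(1-\varphi*\rho_{n-1})=\int f .
\]
Fix $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-2,3]$. Then $\int f\le J(\zeta)\le C$.

By \eqref{ker} and \eqref{sym}, the multiplier of $\En_n$ is at most $2^{-n}+C(1+\xi^2)^{-\sigma}$. For $|\xi|\le\alpha^{n-1}$ we have $\hat\rho_{n-1}(\xi)\ge\cos1$. For $|\xi|\ge\alpha^{n-1}$ we have $(1+\xi^2)^{-\sigma}\le2^{1-n}$. Thus
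\[
\En_n(f)\le C\|f*\rho_{n-1}\|_{H^{-\sigma}}^2+C2^{-n}\|f\|_2^2\le CJ(\varphi)+C\int f\le C\int f .
\]

Finally, take $F_k=(1-(\zeta\varphi)*\rho_k)_+$ for $k\ge1$. On $[0,1]$ we have $F_{n-1}=(1-\varphi*\rho_{n-1})_+$, so $I_n\le CJ(\varphi)$. The functions $d_k$ vanish outside a fixed compact set. Hence \eqref{LP}, together with $\|F_1-1\|_2\le\|\zeta\varphi\|_2$, gives
\[
\sum_{k\ge1}2^k\int d_k^2e^ydy\le C\|\zeta\varphi\|_{H^\sigma}^2\le CJ(\varphi).
\]
Lemma \ref{mono} now yields $I_1\le CJ(\varphi)=C\int f$.
\end{proof}

\section{Classification of additive processes}\label{s4}

\begin{thm}\label{main}
Every additive process $W$ equals $W^\mu$ for an admissible measure $\mu$ on $[0,\infty)$. If $DW=W$, then $\mu$ can be chosen invariant. Moreover, $W^\mu\le W^{\mu'}$ if and only if $\mu\preceq\mu'$.
\end{thm}

By Lemma \ref{bij}, this theorem also classifies all profiles, whether or not they are self-similar.

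\subsection{The largest minorant generated by a measure}

Fix an additive process $W$ with profile $q$, and put
\[
K=\{\nu\in\H:W^\nu\le W\},\qquad\tilde q=\sup_{\nu\in K}q^\nu .
\]
Let $\nu,\nu'\in K$. The process $W^\nu\vee W^{\nu'}$ is at most $W$ and at most $W^{\nu+\nu'}$. By Lemma \ref{prop}(iv), it equals $W^{\nu''}$ for some $\nu''\in K$ with $\nu''\ge\nu,\nu'$. So $K$ is closed under finite suprema of measures.

The functions $q_k^\nu$ are $\alpha^k$-Lipschitz. Hence there is an increasing sequence $\nu^{(i)}\in K$ with $q^{\nu^{(i)}}\uparrow\tilde q$ pointwise. Its limit $\mu$ is admissible, and $\widetilde W:=W^\mu$ has profile $\tilde q$. We have
\begin{equation}\label{sand}
W^\nu\le\widetilde W\le W\qquad\text{for all }\nu\in K.
\end{equation}
The construction of $\tilde q$ commutes with $D$. Our aim is to prove $\widetilde W=W$. We first compare $q$ with a shift of $\tilde q$. Let $\epsilon=1/20$.

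\begin{prop}\label{shift}
$q_k(x-\epsilon\alpha^{-k})\le C\tilde q_k(x)$ for every state $(k,x)$.
\end{prop}

\begin{proof}
By applying $D^k$, we may assume $k=0$. Let $\ell=\epsilon/2$. Cover $(0,x-\epsilon]$ by finitely many intervals $J_i=(y_i,y_i+\ell]$, where $y_i=x-\epsilon-i\ell$ and $i\ge1$.

Fix $n\ge2$, and let $q^{(i)}$ be obtained by solving backward from the datum $q_n\1_{J_i}$ at level $n$. From the product representation and the inequality $1-\prod b_i\le\sum(1-b_i)$ on $[0,1]$, we get
\[
q_0(x-\epsilon)\le\sum_iq_0^{(i)}(x-\epsilon)\le\sum_i\int e^{y-x+\epsilon}\psi(q_1^{(i)}(y))\,dy .
\]
Apply Lemma \ref{cap} after a translation by $y_i$. It gives functions $0\le f_{i,n}\le2^nq_n\1_{J_i}$ of bounded mass, with $\En_n(f_{i,n})\le C\int f_{i,n}$, such that
\[
q_0(x-\epsilon)\le C\sum_ie^{y_i-x}\int f_{i,n}.
\]
Along a subsequence of $n$, each $f_{i,n}\,dy$ converges weakly to a measure $\nu_i$ on $\overline{J_i}\cap[0,\infty)$, of mass $a_i$. For each $j$, we have $g_{j,n}*f_{i,n}\to g_j*\nu_i$ pointwise and boundedly. Fatou's lemma gives $\En(\nu_i)\le Ca_i$. Thus $\nu_i\in\H$, and
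\begin{equation}\label{upper}
q_0(x-\epsilon)\le C\sum_ie^{y_i-x}a_i .
\end{equation}

We claim that $\nu_i\in K$. Fix any starting state $(l,z)$, and put $Z_n=\sum_{|v|=n-l}2^{-n}f_{i,n}(z_v)$. Since $2^{-n}f_{i,n}\le q_n\le-\log(1-q_n)$, formula \eqref{inv} gives $\limsup Z_n\le W_l(z)$. By \eqref{mom}, the $Z_n$ are bounded in $L^2$. For each $j\geq l$,
\[
\E[Z_n|\F_{j-l}]\longrightarrow\sum_{|v|=j-l}2^{-j}(g_j*\nu_i)(z_v)=\E[W^{\nu_i}_l(z)|\F_{j-l}]
\]
boundedly. Hence $Z_n\to W_l^{\nu_i}(z)$ weakly in $L^2$. By Mazur's lemma, a sequence of convex combinations of the tails of $(Z_n)$ converges a.s.\ to this limit. So $W_l^{\nu_i}(z)\le W_l(z)$, which proves the claim.

Let $z\in J_i+2\ell$ and $Y=W_1^{\nu_i}(z)$. For $y\in\overline{J_i}$ we have $z-y\in[\ell,3\ell]$. By Lemma \ref{prop}(i), $ca_i\le\E Y\le Ca_i$ and $\E Y^2\le Ca_i$. If $a_i>0$, the Cauchy-Schwarz inequality gives
\[
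\tilde q_1(z)\ge\E(1-e^{-Y})\ge\E\frac Y{1+Y}\ge\frac{(\E Y)^2}{\E Y+\E Y^2}\ge ca_i .
\]
The intervals $J_i+2\ell$ are disjoint and lie in $(-\infty,x]$. Therefore
\[
\tilde q_0(x)\ge\int_{-\infty}^xe^{z-x}\tilde q_1(z)\,dz\ge c\sum_ie^{y_i-x}a_i .
\]
Comparing with \eqref{upper} completes the proof.
\end{proof}

The shift cannot be removed by a Harnack inequality. We remove it by using the fact that, even after weighting by $q$, a lineage cannot have mostly short lifetimes.

\begin{prop}\label{unshift}
$q\le C\tilde q$.
\end{prop}

\begin{proof}
Again it suffices to treat level $0$. Follow one lineage, with $x_0=x$ and $x_{j+1}=x_j-\alpha^{-j}T_j$, and put
\[
\Pi_m=\prod_{j=1}^m\big(2-q_j(x_j)\big)\le2^m .
\]
We have $\psi(q)=q(2-q)$ and $\psi(\tilde q)\ge\tilde q(2-q)$. So $\Pi_mq_m(x_m)$ is a martingale and $\Pi_m\tilde q_m(x_m)$ is a supermartingale. For $j<m$, the memoryless property and Proposition \ref{shift} give
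\begin{align*}
\E[\Pi_mq_m(x_m);T_j>\epsilon]&=\E[\Pi_j\,\psi(q_{j+1}(x_{j+1}));T_j>\epsilon]\\
&=e^{-\epsilon}\,\E[\Pi_j\,q_j(x_j-\epsilon\alpha^{-j})]\le C\,\E[\Pi_j\tilde q_j(x_j)]\le C\tilde q_0(x).
\end{align*}
Let $A$ be the event that $T_j>\epsilon$ for at least $m/2$ indices $j<m$. Summing over $j$ gives $\E[\Pi_mq_m(x_m);A]\le2C\tilde q_0(x)$. Also $\P(A^c)\le2^m\epsilon^{m/2}$. Consequently,
\[
q_0(x)=\E[\Pi_mq_m(x_m)]\le2C\tilde q_0(x)+(4\sqrt\epsilon)^m .
\]
Since $\epsilon<1/16$, the last term vanishes as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[\textbf{Existence of the measure}]
Fix a constant $C$ with $q\le C\tilde q$. On $[\widetilde W_k(x)<\infty]$, Lemma \ref{bij} shows that $\max_{|v|=n}\tilde q_{k+n}(x_v)\to0$. The same then holds for $q$, and \eqref{inv} gives $W\le C\widetilde W$.

The process $V_i=W\wedge CW^{\nu^{(i)}}$ is at most $W$ and at most $W^{C\nu^{(i)}}$. By Lemma \ref{prop}(iv), it is generated by a measure in $K$. So $V_i\le\widetilde W$ by \eqref{sand}. On $[\widetilde W(\theta)<\infty]$, the bound $W\le C\widetilde W$ gives, at every vertex,
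\[
\min\{W(v),CW^{\nu^{(i)}}(v)\}\ge W(v)-C\big(\widetilde W(v)-W^{\nu^{(i)}}(v)\big).
\]
Sum over $|v|=n$ and let $n\to\infty$. At the root, we obtain
\[
\widetilde W\ge V_i\ge W-C(\widetilde W-W^{\nu^{(i)}}).
\]
Letting $i\to\infty$ gives $\widetilde W\ge W$ on this event. On its complement the inequality is trivial. Thus $W=\widetilde W=W^\mu$.

If $DW=W$, then $DK=K$. The measure $\sup_{i\ge1,\,j\in\mathbb Z}D^j\nu^{(i)}$ is invariant, dominates $\mu$, and is the limit of an increasing sequence in $K$. It therefore generates $W$ as well.
\end{proof}

\begin{proof}[\textbf{Identification of the measure}]
In view of Lemma \ref{hb}, it remains to prove that $q^\mu\le q^{\mu'}$ implies $\mu\preceq\mu'$.

\medskip\noindent$\bullet$ \emph{The case $\alpha<2$.} Here $H^\sigma\subset C_0(\R)$. Let $U$ be an open set with $\mu'(U)<\infty$, and let $y$ be at distance at least $d>0$ from $U^c$. Split $\mu'$ into its restrictions to $U$ and $U^c$. Lemma \ref{prop}(i),(iii) and \eqref{tail} give
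\begin{equation}\label{loc}
q_k^{\mu'}(y)\le2^{-k}\big(g_k*\mu'|_U\big)(y)+Ce^{-\alpha^kd}.
\end{equation}
Let $G\in H^\sigma$ be nonnegative with $\int G\,d\mu'<\infty$. Take $U=\{G>\delta\}$ and $F=(G-2\delta)_+$. For every partial sum $\nu$ of $\mu$, Lemma \ref{prop}(ii) and \eqref{loc} give
\[
\int F\,d\nu=\lim_k2^k\int Fq_k^\nu\le\limsup_k2^k\int Fq_k^{\mu'}\le\int F\,d\mu' .
\]
Now let $\nu\uparrow\mu$ and $\delta\downarrow0$.

\medskip\noindent$\bullet$ \emph{The case $\alpha\ge2$.} Let $F\in H^\sigma$ be bounded with compact support, and put $F_k=F*\rho_k$. For a profile $q$, let $I_k(q)=2^{k-1}\int\psi(q_k)F_{k-1}^2$. By Lemma \ref{mono} with $a=0$, and by \eqref{LP}, there is a summable sequence $\delta_k\ge0$, independent of $q$, with $I_{k+1}(q)\ge I_k(q)-\delta_k$. So the limit $I(q)=\lim_kI_k(q)$ exists in $[0,\infty]$. It is nondecreasing in $q$, and
\begin{equation}\label{lsc}
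I_k(q)\le I(q)+\sum_{j\ge k}\delta_j .
\end{equation}
We claim that for every admissible $\mu$,
\begin{equation}\label{trace}
I(q^\mu)=\int F^2\,d\mu .
\end{equation}

First let $\mu=\nu\in\H$. By Lemma \ref{prop}(ii), $I(q^\nu)=\lim_k\int F_{k-1}^2\,(g_k*\nu)$. The functions $F_{k-1}^2$ are bounded in $H^\sigma$ and converge to $F^2$ in $L^2$, so they converge weakly in $H^\sigma$. Also $g_k*\nu\to\nu$ strongly in $H^{-\sigma}$. This proves \eqref{trace} for $\nu$.

For general $\mu$, take partial sums $\nu\uparrow\mu$. Monotonicity gives $I(q^\mu)\ge\int F^2d\mu$. By \eqref{lsc},
\[
I_k(q^\mu)=\lim_{\nu\uparrow\mu}I_k(q^\nu)\le\int F^2d\mu+\sum_{j\ge k}\delta_j .
\]
Letting $k\to\infty$ proves \eqref{trace}.

Hence $q^\mu\le q^{\mu'}$ implies $\int F^2d\mu\le\int F^2d\mu'$ for all such $F$. Every nonnegative $G\in H^\sigma$ is the increasing limit of the squares of $F=\zeta_j\min\{\sqrt G,jG,j\}$, where $\zeta_j\uparrow1$ are smooth cutoffs. Therefore $\mu\preceq\mu'$.
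\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}\label{s5}

\subsection{Removing the initial data}

Let $u$ be a nonnegative solution of \eqref{ric}. The stochastic Picard iterates with ground state $u$ are
\begin{equation}\label{pic}
X_n(t)=u_0^{N_n(t)}\prod_{|v|=n,\ B_v\le t}u\big(\alpha^n(t-B_v)\big),
\end{equation}
where $N_n(t)$ counts the $t$-leaves of generation less than $n$. They form a martingale with mean $u(t)$.

If $u\le\overline u$, then $X_n\le\E[\overline X|\F_n]$. If $u\le1$, then $X_n\le u_0^{N_n}\le1$. In either case the martingale is uniformly integrable, and its limit is a solution process $X\le\overline X$ with mean $u$. In particular, for $u_0\le1$, the set $\Sol(u_0)$ consists of all $[0,1]$-valued solutions.

Conversely, a solution process $0\le X\le\overline X$ with mean $u$ satisfies $\E[X|\F_n]=X_n$. So $X\mapsto\E X$ is a bijection from these processes onto $\Sol(u_0)$, and it preserves order in both directions.

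Following \cite{DPTW}, call $v$ \emph{hyperexplosive} at time $t$ if $\Theta_s\le t$ for all rays $s$ through $v$. Call it \emph{maximal} if, in addition, no proper ancestor of $v$ is hyperexplosive. Suppose that $N(t)<\infty$. If $N(t)=0$, the root is hyperexplosive. Otherwise the $t$-leaves have finitely many proper ancestors, and each child of such an ancestor is another ancestor, a $t$-leaf, or maximal. So on $[N(t)<\infty]$ the $t$-leaves and the maximal vertices form a finite cutset.

For an additive process $W$, let $W^\flat$ be the sum of $W(v)$ over the maximal vertices. Here a vertex is hyperexplosive when the range of its subtree lies in $[0,\infty)$. This is again an additive process.

\begin{lem}\label{flat}
$(W^\mu)^\flat=W^{\mu_+}$, where $\mu_+$ is the restriction of $\mu$ to $(0,\infty)$.
\end{lem}

\begin{proof}
Since $L$ has no atoms, the range of a hyperexplosive vertex a.s.\ misses $0$. By Lemma \ref{prop}(iii), an atom at $0$ contributes nothing to $W^\flat$. Next, let $\nu\in\H$ be supported in $[\delta,\infty)$, with $\delta>0$. By \eqref{tail}, for large $n$ every vertex of generation $n$ is either hyperexplosive or has $x_v<\delta$. In the second case $W^\nu(v)=0$. Hence $(W^\nu)^\flat=W^\nu$. The lemma follows by summation.
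\end{proof}

\subsection{Proof of Theorem \ref{A}}

If $\mu$ is invariant, then $DW^\mu=W^\mu$. So $e^{-W^\mu(t)}$ satisfies \eqref{rec} with initial value $1$. Multiplying by $\overline X$ proves (i).

For (ii), let $0\le X\le\overline X$ be a solution process, and write $X(v)=X(\alpha^{|v|}(t-B_v),\omega^v)$. At a hyperexplosive vertex, $X(v)\le u_0^0=1$. Define
\[
W_0(t)=\sum_{v\text{ maximal}}-\log X(v)\quad(t>0),\qquad W_k(x)=W_0(\alpha^kx),
\]
with $W_0(t)=0$ for $t\le0$. By \eqref{rec}, this is an additive process with $DW=W=W^\flat$. Theorem \ref{main} and Lemma \ref{flat} give $W=W^\mu$ for an invariant admissible $\mu$ on $(0,\infty)$.

Applying \eqref{rec} down to the finite cutset gives $X=X_\mu$ on $[N(t)<\infty]$. If $u_0<1$, both sides vanish on $[N(t)=\infty]$. If $u_0>1$, that event is null, because $\overline u$ is finite.

It remains to treat $u_0=1$. In this case $-\log X$ itself defines an additive process fixed by $D$. So $X=e^{-W^\mu}$ with $\mu=\mu_++b\delta_0$ invariant. If $\alpha\ge2$, then $\delta_0\notin H^{-\sigma}$ and $b=0$. If $\alpha<2$, invariance forces $b\in\{0,\infty\}$. If moreover $\mu_+\ne0$, the identity $\mu_+(\alpha^{-k}A)=(2/\alpha)^k\mu_+(A)$ shows that $\mu_+$ has infinite mass in every neighborhood of $0$. Then $\mu$ is equivalent to $\mu_+$.

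The only process left is the one generated by $\infty\cdot\delta_0$, for $\alpha<2$. It is not of the form $X_\mu$, because its additive process $W$ is nonzero while $W^\flat=0$. The identity $W^\flat=0$ also shows that $W=0$ on $[N(t)<\infty]$, so $\P(N(t)=\infty)>0$ for some $t$. The solution process $\1_{[N(t)<\infty]}$ is therefore nontrivial, and it equals $1$ at hyperexplosive vertices. It must be the remaining process.\qed

\subsection{Proof of Theorem \ref{B}}

If $\mu\preceq\mu'$, then $u_\mu\ge u_{\mu'}$ by Lemma \ref{hb}. Conversely, $u_\mu\ge u_{\mu'}$ implies $X_\mu\ge X_{\mu'}$. Then $W^\mu(v)\le W^{\mu'}(v)$ at every hyperexplosive vertex. Lemma \ref{flat} gives $W^\mu\le W^{\mu'}$, and Theorem \ref{main} gives $\mu\preceq\mu'$. This proves (i).

Let $\alpha<2$. Given $\mu$, let $E$ be the set of points of $(0,\infty)$ all of whose neighborhoods have infinite mass, and let $\mu_0$ be the restriction of $\mu$ to the complement of $E$. For continuous $F\ge0$, the integral $\int F\,d\mu$ is infinite if $F>0$ somewhere on $E$, and it equals $\int F\,d\mu_0$ otherwise. Smooth test functions recover both $E$ and $\mu_0$. So two measures are equivalent exactly when they have the same pair.

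Every pair arises from the measure $\mu_0+\mu_E$, where $\mu_E$ puts infinite mass at each point of a countable dense subset of $E$ that is stable under multiplication by $\alpha^{\pm1}$. To obtain \eqref{pair}, let $V$ be the additive process that equals $\infty$ if the range meets $\overline E$ and $0$ otherwise. We must show that $W^{\mu_E}=V$.

By Lemma \ref{prop}(iii), $W^{\mu_E}\le V$. By Theorem \ref{main}, $V=W^{\mu'}$ for some $\mu'$. At distance $d$ from $\overline E$, the profile of $V$ is at most $Ce^{-\alpha^kd}$. Lemma \ref{prop}(ii) then shows that $\mu'$ is carried by $\overline E$. A continuous $F\ge0$ with $\int F\,d\mu_E<\infty$ vanishes on $\overline E$. Hence $\mu'\preceq\mu_E$, and $V\le W^{\mu_E}$.\qed

\subsection{Proof of Theorem \ref{C}}

(i) Let $\mu=\phi\,dx$. The function $t^\gamma\phi(t)$ is continuous and periodic in $\log t$. For large $t$, on $[L\le\sqrt t]$ we have $N(t)=0$, and \eqref{dens} gives $W^\mu(t)=\phi(t)+o(t^{-\gamma})$ uniformly. The complementary event has probability at most $Ce^{-\sqrt t}$. So $u_\mu$ has the stated asymptotics.

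Conversely, let $u\in\Sol(u_0)$ have these asymptotics, and let $X$ be its solution process. Then $-2^n\log u(\alpha^ny)\to\phi(y)$ uniformly on compact subsets of $(0,\infty)$. By \eqref{pic}, at every hyperexplosive vertex,
\[
-\log X(v)=\int_{s\ni v}\phi(t-\Theta_s)\,ds=W^\mu(v).
\]
Since $\phi\not\equiv0$, $X$ is not the exceptional process. Theorem \ref{A} and Lemma \ref{flat} give $X=X_\mu$.

(ii) Let $\mu=\mu_0+\mu_E$ and $q=q^\mu$. We have $|u(t)-1+q_0(t)|\le\P(L>t)$ and $q_0(\alpha^ky)=q_k(y)$. By \eqref{loc} and \eqref{ker}, $q_k\to0$ uniformly on compact subsets of $(0,\infty)\setminus E$. Therefore $u(t)\to1$ if $E=\emptyset$, and $\limsup u(t)=1$ whenever $E\ne(0,\infty)$.

If $y\in E$, then $b\delta_y\preceq\mu$ for every $b>0$. By translation and scaling,
\[
q_k(y+\alpha^{-k})\ge\P\big(W_k^{\delta_y}(y+\alpha^{-k})>0\big)=\P\big(W_0^{\delta_0}(1)>0\big)>0 .
\]
So $\liminf u(t)<1$ whenever $E\neq\emptyset$. Finally, if $E=(0,\infty)$, then \eqref{pair} gives $u(t)\le\P(S>t)\to0$.\qed

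\section{The Le Jan-Sznitman cascade and the proof of Theorem \ref{D}}\label{s6}

In this cascade, a particle $v$ of frequency $\xi_v$ lives for a time $T_v/|\xi_v|^2$. It then splits into particles of frequencies $\eta$ and $\xi_v-\eta$, where $\eta$ has density $H(\cdot|\xi_v)$. The root has frequency $\xi$. We define $B_v$, $\Theta_s$ and the $t$-leaves as before, and put $S_\xi=\inf_s\Theta_s$.

Integrating $H$ over spheres shows that $Y=\log(|\eta|/|\xi|)$ has the even density $2\pi^{-2}\log\coth(|y|/2)$. The same is true of $\log(|\xi-\eta|/|\xi|)$. So frequencies can move down as easily as up, unlike the rates in the AAS cascade. This leads to a hair-trigger effect in the sense of Aronson and Weinberger \cite{AW}.

Let $\chi$ be a $[0,1]$-valued solution of \eqref{ms}, and put $q=1-\chi$. Then $q$ solves \eqref{ms} with datum $1-\chi_0$ and with the product replaced by $q(\eta)+q(\xi-\eta)-q(\eta)q(\xi-\eta)$. This expression is nondecreasing in each of the two values. Let $\tau\in[0,\infty]$ be the infimum of the times $t\geq0$ at which $q(\cdot,t)>0$ on a set of positive measure.

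\begin{lem}\label{hair}
If $\tau<t_1<t_2$, then $\chi(\xi,t)\to0$ as $|\xi|\to\infty$, uniformly for $t\in[t_1,t_2]$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\chi,t_1,t_2$. Fix $t_0\in(\tau,t_1)$. The function $e^{t|\eta|^2}q(\eta,t)$ is nondecreasing in $t$. So $q\ge c$ on $A\times[t_0,t_2]$ for some bounded set $A$ of positive measure. For large $|\xi|$ we have $\int_AH(\eta|\xi)\,d\eta\ge c/|\xi|$. The equation then gives
\begin{equation}\label{seed}
q(\xi,t)\ge c/|\xi|\qquad\text{for }t\in[t_0+|\xi|^{-2},t_2].
\end{equation}

Let $\kappa(y)=\cos(\pi y/2b)\1_{|y|\le b}$, where $b$ is so large that $\E\kappa(Y)\ge0.9$. For $|z|\le2b$ we have $\kappa(z)\ge\cos(\pi z/2b)$. Since $Y$ is symmetric, it follows that
\[
\E\kappa(y+Y)\ge\kappa(y)\,\E\kappa(Y)\ge0.9\,\kappa(y)\qquad\text{for all }y.
\]
Fix a large $R$. Suppose that $q(\eta,t)\ge a\kappa(\log(|\eta|/R))$ for all $\eta$ and all $t\in[t',t_2]$, where $a\le0.2$. For $r,r'\in[0,a]$ we have $r+r'-rr'\ge0.9(r+r')$. Hence, for $t\in[t'+3e^{2b}R^{-2},t_2]$,
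\[
q(\xi,t)\ge(1-e^{-3})\cdot0.9\cdot2\cdot0.9\;a\,\kappa(\log(|\xi|/R))\ge\tfrac32\,a\,\kappa(\log(|\xi|/R)).
\]
By \eqref{seed}, we can start with $a=c/R$. After $O(\log R)$ steps, which take total time $O(R^{-2}\log R)$, we reach $a=0.2$. So $q(\xi,t)\ge0.2$ for $|\xi|=R$ large and $t\in[t_1,t_2]$.

Let
\[
p=\inf_{\tau<t_1<t_2}\ \liminf_{|\xi|\to\infty}\ \inf_{t\in[t_1,t_2]}q(\xi,t).
\]
We have just shown that $p\ge0.2$. As $|\xi|\to\infty$, the lifetime of the root tends to zero and both offspring frequencies tend to infinity, in probability. The equation therefore gives $p\ge2p-p^2$. Hence $p=1$.
\end{proof}

\begin{proof}[\textbf{Completing the proof of Theorem \ref{D}}]
Suppose first that $\tau=0$. The products
\[
X_n=\prod_{t\text{-leaves }v,\ |v|<n}\chi_0(\xi_v)\prod_{|v|=n,\ B_v\le t}\chi(\xi_v,t-B_v)
\]
form a bounded martingale with mean $\chi(\xi,t)$. The event $[S_\xi=t]$ is null, since the lifetime of the root has a density.

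On $[S_\xi>t]$, finitely many particles are born by time $t$. So $X_n$ is eventually the product of $\chi_0$ over the $t$-leaves.

On $[S_\xi<t]$, there is a ray $s$ with $\Theta_s<t$. The Yule process does not explode, so a.s.\ $\sum_jT_{s|j}=\infty$ along every ray. Hence the frequencies along $s$ are unbounded. The times $t-B_v$ along $s$ stay in $[t-\Theta_s,t]$, and Lemma \ref{hair} gives $\lim X_n=0$. Consequently,
\begin{equation}\label{min}
\chi(\xi,t)=\E\Big[\prod_{t\text{-leaves }v}\chi_0(\xi_v)\,;\ S_\xi>t\Big].
\end{equation}
Conversely, conditioning on the first split shows that \eqref{min} is always a solution. If $\chi_0<1$ on a set of positive measure, then $\tau=0$ for every solution. This proves (i).

Now let $\chi_0\equiv1$. The equation gives $\chi=1$ for $t\le\tau$. If $\tau<\infty$, then $\chi(\xi,\tau+t)$ is a solution with the same datum and with onset time $0$. So \eqref{min} gives $\chi(\xi,t)=\P(S_\xi>t-\tau)$. Each of these functions is a solution. They differ from one another and from $1$, because $S_\xi$ is a.s.\ finite \cite{II} and has the law of $|\xi|^{-2}S_{\xi/|\xi|}$. This proves (ii).
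\end{proof}

\end{document}
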